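# Can a large region of the Universe bounce?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a no-bounce theorem in general relativity that uses no symmetry, perturbation theory, equation of state, spatial topology or boundary condition. Follow a cubical region with proper widths $d_1,d_2,d_3$ through any family of spacelike slices, and let $\mu$ and $J$ be the energy and momentum densities. Suppose that
$$H_F^2=\frac{8\pi G}{3}(\mu-|J|)-\frac{4\pi^2}{9}\sum_a d_a^{-2}$$
stays positive and that the region is expanding on one slice. Then every slice, earlier or later, contains a point expanding at a rate at least $H_F$. Both coefficients are optimal, and $|J|$ cannot be omitted. We also give two versions for closed universes. If radiation is conserved, a bounce of the observed Universe, however inhomogeneous, requires either exotic matter comparable in density to the radiation or a geometric distortion by a factor approaching $10^6$.

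## I. INTRODUCTION

The singularity theorems [1] leave open the possibility that the present expansion followed a contraction. Peter and Pinto-Neto [2] examined this possibility for general relativity (GR) with perfect fluids. They found that linear adiabatic scalar perturbations of a Friedmann-Robertson-Walker (FRW) bounce diverge, either at the bounce or where the null energy condition (NEC) is restored. They conjectured that no observable hydrodynamical bounce can occur.

Later work showed that two-component bounces containing a negative-energy fluid have regular perturbations [3], although NEC-violating fluids have instabilities of their own [4]. The conjecture therefore cannot be established in full generality by the linear argument. That argument is also silent on a bounce that is itself strongly inhomogeneous. What can be sought is a non-linear theorem stating what every bounce must contain.

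The existing non-linear results make global assumptions. Hawking's theorem needs the strong energy condition, which bouncing models are built to violate, and Penrose's needs a non-compact Cauchy surface [1]. Galloway and Ling [5] treat compact Cauchy surfaces that expand in all directions, except for spherical spaces. Entropy bounds give incompleteness theorems for closed universes [6]. Barrow and Tipler, and Kleban and Senatore [7], exclude recollapse for topologies that admit no positive scalar curvature, and the latter authors find a point expanding at the Friedmann rate on every later slice.

The closest results are those of Ammann and Glöckle [8] and Glöckle [9]. They use the Dirac-Witten operator to show that, under the dominant energy condition (DEC), contracting data cannot be deformed into expanding data on certain closed manifolds. In three dimensions, Ref. [9] covers enlargeable manifolds such as the torus. It does not cover the sphere, where a bounce is compatible with the DEC. Its hypotheses also concern the whole of space, most of which is unobservable.

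In this paper we replace the topological hypothesis by the size of a finite region. Our main result is local, applies whatever the topology of space, and assumes nothing outside the region or on its boundary. It gives the rate of expansion as well as its sign, in both directions of time, with optimal coefficients. To our knowledge no such statement was available.

Several ingredients are borrowed. The spinor identity is Witten's [10], and the use of spectral flow between expanding and contracting data comes from Refs. [8,9]. For a single slice with vanishing extrinsic curvature, our theorem reduces to Gromov's cube inequality [11], proved with Dirac operators by Wang, Xie and Yu [12]. Tangent potentials of the kind used below are standard in that subject [13]. Width estimates for a single initial data set appear in Ref. [14]. The closed versions combine the method of Ref. [9] with Llarull's twisting construction [15].

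Section II recalls the constraints and the spinor estimate. Section III defines a general bounce and states the theorem, which is proved in Sec. IV. Section V discusses optimality and the observed Universe, and Sec. VI concludes. An appendix contains the construction that removes the boundary of the cube.

## II. CONSTRAINTS, SPINORS AND THE DOMINANT ENERGY CONDITION

We use signature $(-+++)$ and include any cosmological constant in $T_{\mu\nu}$. All fields are smooth. A spacelike slice with future unit normal $n$ has metric $g$, scalar curvature $R$ and extrinsic curvature $k$. The trace $K$ of $k$ is three times the local Hubble rate. The constraints are
$$16\pi G\mu=R+K^2-|k|^2,\qquad 8\pi GJ=\operatorname{div}k-dK, \tag{1}$$
where $\mu=T(n,n)$ and, up to a sign, $J$ is the tangential part of $T(n,\cdot)$. We set
$$\mathcal E=\mu-|J|.$$
The DEC implies $\mathcal E\ge0$ on every slice. For a mixture, $\mathcal E$ is at least the sum of its values for the components. A perfect fluid with $\epsilon+p\ge0$, moving with speed $v$ relative to the slice, has
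$$\mathcal E=\frac{\epsilon+p}{1+v}-p\ \ge\ \frac{\epsilon-p}{2}. \tag{2}$$

Let $\gamma^1,\gamma^2,\gamma^3,\Gamma$ be anticommuting Hermitian matrices of square one. Let $\nabla$ be the spin connection of $g$, possibly coupled to a unitary gauge field of curvature $F$. In an orthonormal frame, $D=-i\gamma^j\nabla_j$ obeys the Lichnerowicz formula [16]
$$D^2=\nabla^*\nabla+\tfrac14R+\mathcal F,\qquad \mathcal F=-\sum_{i<j}\gamma^i\gamma^jF_{ij}.$$
Define $\alpha^j=i\gamma^j\Gamma$ and $\tilde\nabla_j=\nabla_j+\frac12k_{jl}\alpha^l$. The $\alpha^j$ are again anticommuting Hermitian matrices of square one. The Dirac-Witten operator is
$$P=-i\gamma^j\tilde\nabla_j=D+\tfrac12K\Gamma .$$
For a compactly supported spinor $\psi$, integration by parts gives
$$\|P\psi\|^2=\|\nabla\psi\|^2+\int\psi^\dagger\Big[\tfrac14(R+K^2)-\tfrac12\alpha^j\partial_jK+\mathcal F\Big]\psi,$$
$$\|\tilde\nabla\psi\|^2=\|\nabla\psi\|^2+\int\psi^\dagger\Big[\tfrac14|k|^2-\tfrac12\alpha^j(\operatorname{div}k)_j\Big]\psi .$$
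Subtract these and use Eq. (1). Since $|P\psi|^2\le3|\tilde\nabla\psi|^2$ pointwise, we obtain
$$\|P\psi\|^2\ge\frac32\int\psi^\dagger\mathcal M\psi,\qquad \mathcal M=4\pi G(\mu+J_j\alpha^j)+\mathcal F. \tag{3}$$
The lowest eigenvalue of $\mu+J_j\alpha^j$ is $\mathcal E$.

## III. GENERAL BOUNCING BEHAVIOR

Consider a smooth family of data $(g_t,k_t)$, $0\le t\le1$, on a fixed compact three-manifold. Usually these are slices through a world tube, with $t$ increasing toward the past. However, $t$ need not be a time function, and the slices may cross.

We say that the family *bounces* if $K\ge0$ everywhere at $t=0$ and $K\le0$ everywhere at $t=1$. In between, different parts may turn around at different times, and no slice with $K\equiv0$ need exist. The definition includes every FRW bounce, as well as the pseudo-bounce of Ref. [2], in which the scale factor merely pauses.

We define a Friedmann rate $H_F$ in three cases.

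**1. A finite region.** The manifold is the cube $Q=[-1,1]^3$. Let $d_a(t)$ be the $g_t$-distance, within $Q$, between the faces $y_a=\pm1$. Put
$$H_F^2=\frac{8\pi G}{3}\,\mathcal E-\frac{4\pi^2}{9}\sum_{a=1}^3\frac1{d_a^2}. \tag{4}$$
Positivity of $H_F^2$ says that the region is larger than a Jeans length of order $(G\mathcal E)^{-1/2}$.

**2. A closed universe.** The manifold $\Sigma$ is closed, connected and oriented. Fix a smooth map $f:\Sigma\to S^3$ of non-zero degree to the unit sphere. With $s_1\ge s_2\ge s_3$ the singular values of $df$ in the metric $g_t$, put
$$H_F^2=\frac{8\pi G}{3}\,\mathcal E-\frac13(s_1s_2+s_1s_3+s_2s_3). \tag{5}$$

**3. A closed universe with a preferred flow.** Take $\Sigma$ and $f$ as in case 2. Suppose that
$$T_{\mu\nu}=\varrho\,u_\mu u_\nu+T'_{\mu\nu},$$
where $u$ is a unit timelike field and $T'$ obeys the DEC. Identify the slices along the flow lines of $u$, so that $f$ is constant on each line. Now let $s_1\ge s_2\ge s_3$ be the singular values of $df$ on the rest space $u^\perp$, and put
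$$H_F^2=\frac{4\pi G}{3}\varrho-\frac23s_1s_2. \tag{6}$$
This is a scalar on spacetime, independent of the slicing.

**Theorem.** *In any of the three cases, suppose that $H_F^2>0$ at every point of every slice, and that $K\ge0$ everywhere at $t=0$. Then every slice contains a point at which*
$$K/3\ \ge\ H_F\ >\ 0 .$$
*In particular, the family does not bounce.*

Case 1 is the main result. Its contrapositive holds for arbitrary matter: *every bouncing cube contains an event at which*
$$\mu-|J|\ \le\ \frac{\pi}{6G}\sum_a\frac1{d_a^2}. \tag{7}$$

The cube may be moved in space as well as in time. The theorem thus gives an expanding point in every cube that can be joined to an expanding cube through cubes with $H_F^2>0$. On a three-torus, one can take arbitrarily large cubes in the universal cover, which recovers the obstruction of Ref. [9] for that manifold.

## IV. PERSISTENCE OF THE EXPANSION

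### A. Spectral flow

We consider self-adjoint operators on an $L^2$ space of spinors, with a common domain that is compactly embedded in $L^2$. Paths are continuous in the norm of maps from this domain to $L^2$. Such operators have discrete spectrum, so they are invertible whenever they are injective.

The spectral flow of a path with invertible ends counts, with sign, the eigenvalues that cross zero. It is invariant under homotopies with fixed ends, and it vanishes for a path of invertible operators [17]. If $\mathcal D$ anticommutes with $\Gamma$, its index is the trace of $\Gamma$ on $\ker\mathcal D$. The index is constant along paths of such operators.

**Lemma.** *Let $\mathcal D_t$ be a path of operators that anticommute with $\Gamma$ and have non-zero index. Let $h_t$ be bounded real functions, continuous in $t$ in the supremum norm, with $h_0\ge0$. Suppose that there are positive continuous functions $\kappa_t$ such that*
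$$\|(\mathcal D_t+h_t\Gamma)\psi\|\ge\|\kappa_t\psi\| \tag{8}$$
*for all $t$ and all $\psi$ in the domain. Then $\sup(h_t/\kappa_t)\ge1$ for every $t$.*

*Proof.* First note that
$$\operatorname{Re}\langle\Gamma\psi,(\mathcal D_t+h\Gamma)\psi\rangle=\int h|\psi|^2 .$$
Hence $\mathcal D_t+h\Gamma$ is invertible whenever $h$ is everywhere positive or everywhere negative.

Suppose that $h_{t_1}\le c\,\kappa_{t_1}$ for some $t_1$ and some $0\le c<1$. Put $m=\max(h_{t_1},0)$. For $0\le\sigma\le1$, Eq. (8) gives
$$\|(\mathcal D_{t_1}+(h_{t_1}-\sigma m)\Gamma)\psi\|\ge(1-c)\|\kappa_{t_1}\psi\|,$$
so these operators are invertible too. Moreover $h_{t_1}-m\le0$.

Now follow the path of pairs $(t,h)$
$$(0,1)\to(0,h_0)\to(t_1,h_{t_1})\to(t_1,h_{t_1}-m)\to(t_1,-1)\to(0,-1).$$
The second leg is the given family, and the others are straight segments. Every operator $\mathcal D_t+h\Gamma$ on this path is invertible, so the spectral flow is zero.

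The set of pairs $(t,h)$ is convex. The path is therefore homotopic to $\mathcal D_0+\sigma\Gamma$, with $\sigma$ running from $1$ to $-1$. On $\ker\mathcal D_0$ this operator equals $\sigma\Gamma$. On the orthogonal complement it is invertible, since its square is $\mathcal D_0^2+\sigma^2$. Its spectral flow is thus minus the index of $\mathcal D_0$, which is a contradiction. ∎

It remains to find a suitable $\mathcal D_t$ in each case, with $h_t=K/2$.

### B. The finite region

Put $\omega_a=(1+\delta)\pi/d_a(t)$. By compactness, we can take $\delta>0$ so small that $6\pi G\mathcal E>\sum_a\omega_a^2$ throughout the family.

The Appendix constructs a closed cube $Q'\subset Q$, data $(\hat g_t,\hat k_t)$ on $\mathbb R^3$, and real functions $\varphi_1,\varphi_2,\varphi_3$ with two properties.

(a) The new data agree with the old on $Q'$, and $\hat K\ge0$ at $t=0$. The metric $\hat g_t$ is uniformly equivalent to the Euclidean one. The fields $\hat g_t$, $\hat k_t$ and $\varphi_a-y_a$ are bounded together with their derivatives, and are continuous in $t$ in these norms.

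(b) The function
$$W=6\pi G\hat{\mathcal E}+\sum_a\big(\varphi_a^2-|d\varphi_a|\big)$$
satisfies $W\ge6\pi G\mathcal E-\sum_a\omega_a^2$ on $Q'$, and $W>\sup\hat K^2$ outside $Q'$.

Choose seven anticommuting Hermitian matrices of square one on $\mathbb C^8$, denoted $\gamma^j$, $\Gamma$ and $\tau^a$. With no gauge field, define
$$\mathcal D_t=D_{\hat g_t}+\sum_a\varphi_a\tau^a .$$
We use the orthonormal frame $\hat g_t^{-1/2}\partial$ and multiply spinors by $(\det\hat g_t)^{1/4}$. All these operators then act on $L^2(\mathbb R^3,\mathbb C^8)$.

They are essentially self-adjoint on compactly supported spinors, because $\hat g_t$ is complete [18]. By (a), $\mathcal D_t^2$ differs from $\nabla^*\nabla+\sum_a\varphi_a^2$ by a bounded operator. The graph norm is therefore equivalent to $\|\partial\psi\|+\||y|\psi\|+\|\psi\|$. This fixes a common domain, compactly embedded in $L^2$, on which the path is continuous.

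To compute the index, deform $(\hat g_0,\varphi_a)$ linearly to the Euclidean metric and $\varphi_a=y_a$. The preceding bounds hold along this deformation. At its end,
$$\mathcal D^2=-\Delta+|y|^2+\sum_a(-i\gamma^a\tau^a).$$
The three matrices $-i\gamma^a\tau^a$ are commuting Hermitian involutions. The $\gamma^a$ permute their eight joint eigenspaces transitively, so each eigenspace has dimension one. The oscillator $-\Delta+|y|^2$ has a simple lowest eigenvalue equal to $3$. Hence $\ker\mathcal D$ is one-dimensional, and the index is $\pm1$.

Since $\tau^a$ anticommutes with both $\gamma^j$ and $\Gamma$,
$$\|(\mathcal D_t+\tfrac12\hat K\Gamma)\psi\|^2=\|P\psi\|^2+\int\psi^\dagger\sum_a\big(\varphi_a^2-i\gamma^j\tau^a\partial_j\varphi_a\big)\psi .$$
For each $a$, the matrix $\gamma^j\tau^a\partial_j\varphi_a$ has norm $|d\varphi_a|$. By Eq. (3), the right-hand side is at least $\int W|\psi|^2$. This estimate extends to the whole domain by density, so the Lemma applies with $\kappa_t=\sqrt W$.

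Outside $Q'$ we have $h_t/\kappa_t\le1/2$. The supremum of $h_t/\kappa_t$ is thus attained in $Q'$, at a point where $K>0$ and
$$\frac{K^2}{4}\ \ge\ 6\pi G\mathcal E-(1+\delta)^2\pi^2\sum_a\frac1{d_a^2}.$$
Multiply by $4/9$ and let $\delta\to0$. Compactness of $Q$ gives a point with $K/3\ge H_F$. This proves case 1.

### C. The closed universe

Identify $S^3$ with $SU(2)$ and put $\vartheta=f^{-1}df$. For $0\le\beta\le1$, the gauge field $A=\beta\vartheta$ has curvature
$$F(X,Y)=-\beta(1-\beta)[\vartheta(X),\vartheta(Y)].$$
Regard $su(2)$ as the imaginary quaternions. The operator norm is then the Euclidean norm, and $[x,y]=2x\times y$. Consequently
$$\|F(X,Y)\|\le\tfrac12|df(X)\wedge df(Y)|. \tag{9}$$
We claim that, for every $\beta$,
$$\mathcal M\ge\tfrac32H_F^2. \tag{10}$$

*Case 2.* Use a frame of singular vectors of $df$. Equation (9) gives $\|\mathcal F\|\le\frac12(s_1s_2+s_1s_3+s_2s_3)$, and Eq. (10) follows.

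*Case 3.* The contribution of $T'$ to $\mathcal M$ is non-negative, so we may discard it. At a given point, choose the frame so that $u=n\cosh\eta+e_3\sinh\eta$ with $\eta\ge0$. The term $\varrho\,u_\mu u_\nu$ then gives
$$\mu+J_j\alpha^j=\varrho\cosh\eta\;e^{\pm\eta\alpha^3}.$$
The rest space of $u$ has the orthonormal frame $e_1$, $e_2$, $e_3^0=n\sinh\eta+e_3\cosh\eta$. Let $F^0_{ij}$ be the components of $F$ in this frame. By Eq. (9), each has norm at most $s_1s_2/2$.

Since $df(u)=0$ and $e_3=e_3^0\cosh\eta-u\sinh\eta$, we have $\mathcal F=\mathcal F_\parallel+\cosh\eta\,\mathcal F_\perp$, where
$$\mathcal F_\parallel=-\gamma^1\gamma^2F^0_{12},\qquad \mathcal F_\perp=-\gamma^1\gamma^3F^0_{13}-\gamma^2\gamma^3F^0_{23}.$$
The matrix $\alpha^3$ commutes with $\mathcal F_\parallel$ and anticommutes with $\mathcal F_\perp$. Put $S=e^{\mp\eta\alpha^3/2}$. Using $\|S^2\|=e^\eta\le2\cosh\eta$, we find
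$$S\mathcal MS\ \ge\ \cosh\eta\,(4\pi G\varrho+\mathcal F_\perp)+S^2\mathcal F_\parallel\ \ge\ \cosh\eta\,(4\pi G\varrho-2s_1s_2).$$
The last expression is positive by hypothesis. Also $\cosh\eta\,S^{-2}\ge e^{-\eta}\cosh\eta\ge\frac12$. Therefore $\mathcal M\ge2\pi G\varrho-s_1s_2$, which is Eq. (10).

To obtain an index, we add an auxiliary circle with coordinate $\zeta\in[0,1]$. Let $\beta(\zeta)$ rise from $0$ to $1$ and be constant near both ends. The fields $A=0$ and $A=\vartheta$ are related by the gauge transformation $f$. Thus $A=\beta(\zeta)\vartheta$ is a connection on an $SU(2)$ bundle over $\Sigma\times S^1$, with second Chern number $\pm\deg f$.

Take five anticommuting Hermitian matrices $\gamma^j,\Gamma,\tau$ of square one on $\mathbb C^4$. For $\nu>0$, set
$$\mathcal D_t=D_{g_t,A(\zeta)}-i\nu\tau\,\partial_\zeta .$$
This is the twisted Dirac operator of the metric $g_t+\nu^{-2}d\zeta^2$, and $\Gamma$ is its chirality up to sign. Since $\Sigma\times S^1$ has zero signature, the Atiyah-Singer theorem [16] gives the index $\pm\deg f\neq0$.

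Every oriented three-manifold is parallelizable. Orthonormalizing a fixed frame, and rescaling by the volume density as before, puts all the $\mathcal D_t$ on one $L^2$ space with the Sobolev space $H^1$ as common domain.

The anticommutator of $P$ with $-i\tau\partial_\zeta$ is $-\tau\gamma^j\partial_\zeta A_j$. Its norm is bounded by a constant $C$ independent of $t$ and $\nu$. Equations (3) and (10) then give
$$\|(\mathcal D_t+\tfrac12K\Gamma)\psi\|^2\ge\int\Big(\tfrac94H_F^2-C\nu\Big)|\psi|^2 .$$
For small $\nu$ the bracket is positive everywhere. The Lemma then supplies a point on each slice with $K/2\ge(\frac94H_F^2-C\nu)^{1/2}$. Letting $\nu\to0$ and using compactness proves cases 2 and 3. ∎

## V. DISCUSSION

### A. Optimality

In an expanding flat FRW universe, large cubes give $H_F\to K/3$. Hence the coefficient $8\pi G/3$ in Eq. (4) cannot be increased. In an expanding closed FRW universe, with $f$ the identity, Eq. (5) reads $H_F^2=8\pi G\epsilon/3-1/a^2$. This is the Friedmann equation, so equality holds in case 2. We do not claim that Eq. (6) is optimal.

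The coefficient $4\pi^2/9$ cannot be decreased, even for solutions obeying the DEC. Take $k=0$ and Gromov's extremal band metric [11],
$$g=dx^2+\cos^{4/3}\!\big(\tfrac12\sqrt{3\Lambda}\,x\big)(dy^2+dz^2),\qquad |x|<\pi/\sqrt{3\Lambda}.$$
It has $R=2\Lambda$, so these are vacuum data with cosmological constant $\Lambda>0$. In their local development, Gaussian slices have $dK/d\tau=\Lambda$ at proper time $\tau=0$. Every compact box therefore bounces, with $8\pi G\mathcal E/3=\Lambda/3$ on all slices.

We can choose boxes with $d_1\to2\pi/\sqrt{3\Lambda}$ and $d_2,d_3\to\infty$. The last term of Eq. (4) then tends to $\Lambda/3$. With any smaller coefficient, a short bouncing family would have $H_F^2>0$.

Nor can $\mu-|J|$ be replaced by $\mu$. On $\mathbb R^3$ take
$$g=dx^2+(2+\cos x)^2(dy^2+dz^2),\qquad k=N\tanh(x)\,g .$$
Here $R$ is bounded and equals $4/3$ at $x=0$. For large $N$, the quantity $16\pi G\mu=R+6N^2\tanh^2x$ therefore has a positive lower bound. Yet arbitrarily large cubes can be slid from $x>0$, where $K>0$, to $x<0$, where $K<0$.

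### B. The observed Universe

Following Ref. [2], we require a radiation era containing nucleosynthesis. On a reference slice in that era, we model the region inside our past light cone as flat, homogeneous and expanding. Let its radiation density be $\epsilon_*=3H_*^2/8\pi G$. No homogeneity is assumed at earlier times.

Let the matter consist of a separately conserved perfect fluid with $p=\epsilon/3$ and an arbitrary remainder $X$. Conservation gives $\epsilon=\epsilon_*V^{-4/3}$, where $V$ is the rest-frame volume of a fluid element divided by its reference volume.

Follow a cube of reference side $L$ along the fluid lines, and define on each slice
$$q_t=\frac{\min_a d_a(t)}{L\,\max V^{2/3}}.$$
In an FRW model, $q_t=a_*/a$, which exceeds one whenever the universe is smaller than at the reference time. A small value of $q_t$ in a compressed region means that it has been flattened or very unevenly compressed.

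**Corollary 1.** *If the cube bounces, then at some event*
$$\mathcal E_X\le-\frac\epsilon3\left[1-\Big(\frac{2\pi}{H_*L\,q_t}\Big)^2\right]. \tag{11}$$
*In particular, if $X$ obeys the DEC, some slice has $q_t\le2\pi/(H_*L)$.*

*Proof.* Equation (2) gives $\mathcal E\ge\epsilon/3+\mathcal E_X$. At the event supplied by Eq. (7), $\mathcal E\le\pi/(2G\min_a d_a^2)$. Finally, $\epsilon\min_a d_a^2\ge\epsilon_*L^2q_t^2$ by the definition of $q_t$. Combining these three inequalities gives Eq. (11). ∎

For a closed universe there is a second necessary condition, which does not involve the slicing. Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the principal factors by which a fluid element is stretched, in its rest frame, relative to the reference slice. Let $L_b$ be the reference radius of the observed ball.

**Corollary 2.** *Suppose that space is closed and oriented, $\epsilon>0$ everywhere, and $X$ obeys the DEC. If the universe bounces, then at some event of the family, on a fluid line through the observed ball,*
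$$\lambda_1\ge\frac{H_*L_b}{\sqrt2\,\pi}. \tag{12}$$

*Proof.* Apply case 3 with $\varrho=2\epsilon/3$. The remaining part of the radiation has density and pressure $\epsilon/3$, so it obeys the DEC.

Let $f$ be constant outside the ball and wrap the ball once over $S^3$. To do so, send the radius to a polar angle that rises smoothly from $0$ to $\pi$ with slope at most $(1+\delta)\pi/L_b$. On the reference slice, this slope bounds all singular values of $df$. At any other event on a fluid line through the ball, we therefore have
$$s_1s_2\le\frac{(1+\delta)^2\pi^2}{L_b^2\lambda_2\lambda_3},\qquad 2\pi G\varrho=\frac{H_*^2}{2(\lambda_1\lambda_2\lambda_3)^{4/3}} .$$
On all other fluid lines $H_F^2>0$, because $df=0$. By the theorem, a bounce requires an event on a line through the ball where $2\pi G\varrho\le s_1s_2$. There,
$$\lambda_1^2\ \ge\ \lambda_1^{4/3}(\lambda_2\lambda_3)^{1/3}\ \ge\ \frac{(H_*L_b)^2}{2\pi^2(1+\delta)^2}.$$
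Let $\delta\to0$ and use compactness. ∎

For orders of magnitude, take the reference redshift $10^8$, with $\Omega_r\simeq9\times10^{-5}$ and $H_0^{-1}\simeq4.4$ Gpc. A ball of comoving radius $14$ Gpc contains a cube of side $16$ Gpc. Both $H_*L$ and $H_*L_b$ are then about $3\times10^6$.

Without exotic matter, a bounce thus needs $q_t\lesssim2\times10^{-6}$ on some slice of every interpolating family. A bounce of a closed universe also needs some comoving line element to be about $7\times10^5$ times longer than it was at nucleosynthesis. If instead $q_t\ge1$ throughout, Eq. (11) requires $\mathcal E_X\le-\epsilon/3$ somewhere, up to a relative correction below $10^{-11}$.

### C. The matter content

Perfect-fluid form and adiabaticity, on which Ref. [2] relies, play no role in the theorem. In the corollaries, $X$ may contain any number of fluids with different velocities, entropy perturbations and anisotropic stresses. It may also contain electromagnetic fields and scalar fields with non-negative potentials.

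Write $\Upsilon=dp/d\epsilon$. A fluid with $|p|\le\epsilon$ at one density and $|\Upsilon|\le1$ above it obeys the DEC at all higher densities. This includes fluids with $\Upsilon<-1/3$, which can violate the strong energy condition and so escape Hawking's theorem.

The result has limits. "Exotic" here means violating the DEC, which includes negative potentials and $p>\epsilon$ as well as NEC violation. We do not exclude exotic bounces, such as those of Ref. [3]. Closed bounces followed by inflation [19] are also allowed. In them the radiation is created at reheating, and inflation brings the observed region below its Jeans length in the past, as Eq. (7) demands. Finally, we have not decided whether the extreme distortions left open by the corollaries can produce a bounce.

## VI. CONCLUSIONS

In GR, a region cannot pass from contraction to expansion while it remains larger than the Jeans length defined by Eq. (4). On every slice it keeps a point that expands at least at the Friedmann rate. This holds for inhomogeneities and anisotropies of any amplitude, whatever happens outside the region.

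If the observed Universe went through a smooth bounce, at least one of the following is therefore true:

i) Matter violating the DEC was present, in the amount given by Eq. (11).

ii) The radiation was not separately conserved, as when it is created after inflation.

iii) The observed region was distorted so strongly that $q_t\lesssim2\times10^{-6}$.

iv) Einstein's equations failed.

With these alternatives set aside, the no-bounce conjecture of Ref. [2] holds in the full non-linear theory.

## APPENDIX: EXTENDING THE CUBE TO ALL OF SPACE

We construct the fields used in Sec. IV B, in a fixed unit of length.

### 1. Labels

There are smooth functions $\xi_a(t,y)$ on $[0,1]\times Q$ such that
$$|d\xi_a|_{g_t}<\frac{2(1+\delta)}{d_a(t)},\qquad \pm\xi_a>1\ \text{ on the face }y_a=\pm1. \tag{A1}$$
For fixed $t$, let $\rho_a$ be the distance in $Q$ from the face $y_a=-1$. The Lipschitz function $(2+\delta)(\rho_a/d_a-\frac12)$ satisfies Eq. (A1) with room to spare, the gradient bound holding almost everywhere. Compose it with a slight contraction of $Q$ toward its center, and mollify. Since $g_t$ is uniformly continuous, this gives a smooth function that still satisfies Eq. (A1).

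The inequalities persist for nearby $t$, because $d_a(t)$ is continuous. They are also preserved by convex combinations. A partition of unity in $t$ therefore gives the required $\xi_a$.

By compactness, there is $0<b<1$ such that $\pm\xi_a>1$ whenever $\pm y_a\ge b$. Set $Q'=[-b,b]^3$.

### 2. Data

Choose a smooth, odd, non-decreasing function $r:\mathbb R\to[-1,1]$ that is the identity on $[-b,b]$ and constant on $[2,\infty)$. Applied to each coordinate, it defines a map $r:\mathbb R^3\to Q$.

Let $\chi$ be a smooth function that vanishes on $Q'$, is positive elsewhere, and equals one outside a compact set. Define
$$\hat g=r^*g+\chi\sum_a dy_a^2,\qquad \hat k=r^*k+\tfrac13\big(K\circ r-\operatorname{tr}_{\hat g}r^*k\big)\hat g .$$
These data agree with $(g,k)$ on $Q'$, and $\hat K=K\circ r$. They have the bounds required in (a), so $\hat{\mathcal E}$ is bounded below uniformly in $t$. Since $\hat g\ge r^*g$, the functions $\xi_a\circ r$ obey the gradient bound of Eq. (A1) in the metric $\hat g$.

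### 3. Potentials

Fix $M>0$. Because $\arctan M<\pi/2$, there is a smooth odd function $\theta$ with $0\le\theta'\le\pi/2$ and $\theta(\xi)=\arctan M$ for $\xi\ge1$. Put $U=\tan\theta$, so that $0\le U'\le\frac\pi2(1+U^2)$.

Let $w$ be smooth and odd, zero on $[0,b]$, non-negative on $[0,\infty)$, and equal to the identity on $[2,\infty)$. Define
$$\varphi_a=\omega_a\,U(\xi_a\circ r)+w(y_a).$$
These functions satisfy the remaining requirements of (a).

Where $|y_a|\le b$, the function $w$ and its derivative vanish. Equation (A1) then gives $|d\varphi_a|\le\omega_a^2(1+U^2)$, and hence
$$\varphi_a^2-|d\varphi_a|\ge-\omega_a^2. \tag{A2}$$
Summing over $a$ proves (b) on $Q'$.

Where $|y_a|>b$, the function $U(\xi_a\circ r)$ is locally constant. It equals $\pm M$, with the sign of $y_a$. There,
$$\varphi_a^2-|d\varphi_a|\ge\omega_a^2M^2-C_1, \tag{A3}$$
with $C_1$ independent of $M$ and $t$.

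At each point outside $Q'$, Eq. (A3) holds for at least one value of $a$, and Eq. (A2) or (A3) holds for the others. Thus $W\ge M^2\min_{a,t}\omega_a^2-C_2$ there, with $C_2$ independent of $M$ and $t$. Taking $M$ large enough completes the proof of (b).

## References

[1] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973).

[2] P. Peter and N. Pinto-Neto, "Has the Universe always expanded?", Phys. Rev. D **65**, 023513 (2001).

[3] P. Peter and N. Pinto-Neto, Phys. Rev. D **66**, 063509 (2002); V. Bozza and G. Veneziano, hep-th/0502047 and gr-qc/0506040; F. Finelli, P. Peter and N. Pinto-Neto, arXiv:0709.3074.

[4] S. Dubovsky, T. Grégoire, A. Nicolis and R. Rattazzi, JHEP **03**, 025 (2006).

[5] G. J. Galloway and E. Ling, arXiv:1705.06705.

[6] R. Bousso and A. Shahbazi-Moghaddam, Phys. Rev. Lett. **128**, 231301 (2022); N. Kumar, arXiv:2609.09196.

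[7] J. D. Barrow and F. J. Tipler, Mon. Not. R. Astron. Soc. **216**, 395 (1985); M. Kleban and L. Senatore, arXiv:1602.03520.

[8] B. Ammann and J. Glöckle, arXiv:2103.11032; J. Glöckle, arXiv:1906.00099.

[9] J. Glöckle, arXiv:2111.02656.

[10] E. Witten, Commun. Math. Phys. **80**, 381 (1981).

[11] M. Gromov, arXiv:1710.04655, and arXiv:1908.10612, Sec. 3.8.

[12] J. Wang, Z. Xie and G. Yu, arXiv:2105.12054.

[13] S. Cecchini and R. Zeidler, Geom. Topol. **28**, 1167 (2024).

[14] X. Chai and X. Wan, arXiv:2206.02624; D. Liu, arXiv:2307.07278; S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang, arXiv:2301.08270.

[15] M. Llarull, Math. Ann. **310**, 55 (1998); Y. Li, G. Su and X. Wang, arXiv:2306.06906.

[16] H. B. Lawson and M.-L. Michelsohn, *Spin Geometry* (Princeton University Press, 1989).

[17] J. Robbin and D. Salamon, Bull. London Math. Soc. **27**, 1 (1995); B. Booss-Bavnbek, M. Lesch and J. Phillips, Canad. J. Math. **57**, 225 (2005).

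[18] P. R. Chernoff, J. Funct. Anal. **12**, 401 (1973).

[19] C. Gordon and N. Turok, Phys. Rev. D **67**, 123508 (2003); D. A. Easson, arXiv:2604.27103.
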